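\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of an anomalous diffusion limit]
{A short proof of the anomalous diffusion limit for a kinetic equation with a thermostatted interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

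\begin{abstract}
Bogdan, Komorowski and Marino found the superdiffusive limit of a linear kinetic equation with a transmitting, reflecting and absorbing interface, when the scattering rate and the absorption probability both vanish at zero frequency. We give a short analytic proof of their theorem. The time integral of the solution obeys an exact non-local equation with a symmetric kernel, and the Dirichlet condition at the interface follows by averaging over one mean free path. The logarithmic lower bound on the absorption probability, assumed in the original theorem, is not needed: it is enough that this probability does not vanish identically.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\la\to+\infty$, of the solutions of the linear kinetic equation
\begin{equation}\label{kin}
\begin{cases}
\dfrac1\la\,\partial_tW_\la+\dfrac1{\la^{1/\alpha}}\,\bar\omega'(k)\,\partial_yW_\la=\gamma LW_\la,
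&(t,y,k)\in(0,+\infty)\times\R_*\times\T,\\[2mm]
W_\la(0,y,k)=W_0(y,k),
\end{cases}
\end{equation}
whose values on the two sides of the \emph{interface} $y=0$ are coupled by
\begin{equation}\label{ic}
\begin{cases}
W_\la(t,0^+,k)=p_+(k)W_\la(t,0^-,k)+p_-(k)W_\la(t,0^+,-k)+p_0(k)T_o,&k\in\T_+,\\
W_\la(t,0^-,k)=p_+(k)W_\la(t,0^+,k)+p_-(k)W_\la(t,0^-,-k)+p_0(k)T_o,&k\in\T_-.
\end{cases}
\end{equation}
We write $\R_*:=\R\setminus\{0\}$, identify the torus $\T=\R/\mathbb Z$ with $[-1/2,1/2]$, and put $\T_\pm:=\{k\colon 0<\pm k<1/2\}$. The constants are $\alpha\in(1,2)$, $\gamma>0$ and $T_o\ge0$. The functions $p_+,p_-,p_0\colon\T\to[0,1]$ are even and continuous, and they add up to $1$. The \emph{scattering operator} has a kernel of product form:
\[
Lf(k):=R_1(k)\int_\T[f(k')-f(k)]R_2(k')\,dk'.
\]

The unknown represents the energy density of \emph{phonons} of frequency $k$ at position $y$, in a harmonic chain with dispersion relation $\bar\omega$. A thermostat at temperature $T_o$ sits at the origin. It transmits, reflects or absorbs an incoming phonon with probabilities $p_+(k)$, $p_-(k)$ and $p_0(k)$, see \cite{kors}.

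In the diffusive regime $\alpha=2$, Basile, Komorowski and Olla \cite{bko} obtained the heat equation with boundary value $T_o$. If low frequencies scatter rarely enough, the limit is a fractional diffusion. It was identified by Komorowski, Olla and Ryzhik \cite{kor} when $p_0(0)>0$. Bogdan, Komorowski and Marino \cite{bkm} treated the degenerate case $p_0(0)=0$, assuming that for some $\kappa>0$
\begin{equation}\label{log}
\liminf_{k\to0}\big(\log|k|^{-1}\big)^\kappa p_0(k)\in(0,+\infty)
\qquad\text{and}\qquad\inf_{k\in\T}p_+(k)>0.
\end{equation}
Our purpose is to give a simpler proof of their result, \cite[Theorem 2.3]{bkm}. Of \eqref{log} we retain only the consequences
\begin{equation}\label{Ap}
p_0(0)=0,\qquad p_0\not\equiv0,\qquad p_+(0)>0.
\end{equation}
To describe the limit, let $q_\alpha(z):=|z|^{-1-\alpha}$ and
\begin{equation}\label{J}
J(y,y'):=
\begin{cases}
q_\alpha(y-y')+p_-(0)\,q_\alpha(y+y'),&yy'>0,\\
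p_+(0)\,q_\alpha(y-y'),&yy'<0.
\end{cases}
\end{equation}
Let $\pi$ be the probability measure on $\T$ with density proportional to $R_2/R_1$, and set
\[
\bar W_0(y):=\int_\T W_0(y,k)\,\pi(dk).
\]
Here is an informal version of the result; the precise one is Theorem \ref{main}.

\medskip\noindent
\textbf{Main Theorem.} \emph{Assume \eqref{Ap}, and let the coefficients behave near $k=0$ like powers of $|k|$ matching the exponent $\alpha$. Then, for each $t>0$, the functions $W_\la(t,y,k)$ converge weakly to the unique weak solution $\bar W(t,y)$ of}
\begin{equation}\label{lim}
\begin{cases}
\displaystyle\partial_t\bar W(t,y)=\bar\gamma\ \mathrm{p.v.}\!\int_\R J(y,y')\,[\bar W(t,y')-\bar W(t,y)]\,dy',\qquad y\ne0,\\[2mm]
\bar W(t,0)=T_o,\qquad\bar W(0,y)=\bar W_0(y),
\end{cases}
\end{equation}
\emph{where $\bar\gamma>0$ is given by \eqref{gammabar}.}

\begin{remark}
Unlike \eqref{log}, condition \eqref{Ap} lets $p_0$ vanish like a power of $|k|$, or on a whole neighbourhood of $k=0$. Some absorption is necessary: if $p_0\equiv0$, then every constant solves \eqref{kin}--\eqref{ic}, whatever the value of $T_o$.
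\end{remark}

Without an interface, fractional diffusion limits were obtained by probabilistic arguments in \cite{jko}, by the Fourier--Laplace transform in \cite{mmm}, and by Mellet's moments method in \cite{mellet}; see \cite{bmp} for degenerate collision frequencies. The moments method was adapted to reflecting boundaries by Cesbron, Mellet and Puel \cite{cmp,cmp1} and by Cesbron \cite{ce}. More recently, Komorowski and Olla \cite{ko,ko1} derived thermal boundary conditions for fractional diffusion directly from finite chains, without passing through a kinetic equation.

The only earlier proof of the theorem that we know is the one in \cite{bkm}. There the trajectory of a phonon is turned into a jump process by a time change. A limit process is built from a stable one and shown to be Markov and symmetric, and its Dirichlet form is identified. Then $\Gamma$-convergence of the forms is proved and converted into convergence in the Skorokhod space. The boundary condition comes from fractional Hardy inequalities and a multiscale estimate, which uses the logarithm in \eqref{log}.

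Our proof rests on two observations and needs none of these steps. First, if we integrate \eqref{kin} in time and invert the transport operator, we get the exact identity
\[
V_\la(t)-V_\la(0)=\cL_\la N_\la(t).
\]
Here $V_\la(t)$ and $N_\la(t)$ are averages of $W_\la(t)$ and of $\int_0^tW_\la\,ds$, respectively, and $\cL_\la$ is a symmetric integral operator in $y$. The left-hand side is bounded by the maximum principle. This one identity therefore gives compactness in time, the limit equation, and a local energy bound for $N_\la(t)$. Second, if a function of bounded energy is averaged over intervals of length $\eps=\la^{-1/\alpha}$, the result is bounded in $H^{\alpha/2}(\R)$ and is $O(\eps^{(\alpha-1)/2})$ at the origin (Lemma \ref{avg}). The Sobolev embedding then gives the Dirichlet condition. Only absorption within distance $\eps$ of the interface enters, which is why the decay rate of $p_0$ is irrelevant.

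Several ingredients are borrowed. Inverting the transport operator is the dual form of the auxiliary problem of \cite{mellet}, into which boundary conditions were built in \cite{cmp,ce}. Reading the Dirichlet condition off the time integral of the solution is an idea of \cite{bko}. The operator $\cL_\la$ is a close relative of the generator in \cite[Section 5.1]{bkm}. The cut-off argument is the usual Caccioppoli estimate for non-local forms, and its use for uniqueness reflects the recurrence of the stable process, cf.\ \cite[Section 1.6]{fot}. We use no result of \cite{bkm}. Nor do we recover the convergence of processes, which is an intermediate step there.

Section \ref{s2} contains the hypotheses, the definitions and the precise statement. In Section \ref{s3} we derive the above identity and state two results, one on the operators $\cL_\la$ and one on the limit equation. The theorem is deduced in Section \ref{s4}, and the two results are proved in Section \ref{s5} and Appendix \ref{sA}.

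\section{Preliminaries}\label{s2}

\subsection{Assumptions on the model}
Let $\T_*:=\T_+\cup\T_-$; the frequencies $0$ and $1/2$ play no role. The functions $R_1,R_2$ are even and continuous on $\T$ and positive on $\T_*$, with
\[
\int_\T R_2(k)\,dk=1,\qquad\cR:=\int_\T\frac{R_2(k)}{R_1(k)}\,dk<+\infty,
\qquad\text{so that}\quad\pi(dk)=\frac{R_2(k)}{\cR R_1(k)}\,dk.
\]
The velocity $\bar\omega'$ is odd, bounded and continuous on $\T_*$, and positive on $\T_+$. Put $S:=\bar\omega'/(\gamma R_1)$. We suppose that, for some $\beta_2,\beta_3>0$, the functions $k^{-\beta_2}R_2(k)$ and $k^{\beta_3}S(k)$ are bounded on $\T_+$, and
\begin{equation}\label{AS}
R_2^*:=\lim_{k\to0^+}\frac{R_2(k)}{k^{\beta_2}}>0,\qquad
S_*:=\lim_{k\to0^+}k^{\beta_3}S(k)>0,\qquad
\alpha=\frac{1+\beta_2}{\beta_3}\in(1,2).
\end{equation}
These conditions and \eqref{Ap} are our standing assumptions. All of them follow from the hypotheses of \cite{bkm}. We write $f\preceq g$ if $f\le Cg$, with $C$ depending only on the coefficients of the model, and in particular not on $\la$.

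\subsection{Solutions of the kinetic equation}
Let $\bar\R_\pm:=\{y\colon\pm y\ge0\}$. The class $\mathcal C_{T_o}$ consists of the bounded functions on $\R_*\times\T_*$ that extend continuously to both sets $\bar\R_\pm\times\T_*$ and obey the relations \eqref{ic}.

\begin{df}\label{dkin}
Let $W_0\in\mathcal C_{T_o}$. By a solution of \eqref{kin}--\eqref{ic} we mean a bounded function $W_\la$ that extends continuously to both sets $[0,+\infty)\times\bar\R_\pm\times\T_*$, equals $W_0$ at $t=0$ and obeys \eqref{ic}. In the region $t>0$, $y\neq0$ it must be $C^1$ along the characteristics $\dot y=\la^{1-1/\alpha}\bar\omega'(k)$, with derivative $\la\gamma LW_\la$.
\end{df}

The classical solutions of \cite[Definition 2.1]{bkm} have these properties. For their construction see \cite[Appendix A]{kor}.

\subsection{Weak solutions of the limit equation}
Let
\[
[u]^2:=\iint_{\R^2}(u(y')-u(y))^2q_\alpha(y-y')\,dy\,dy',
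\]
and let $H:=H^{\alpha/2}(\R)$, with the norm $\|u\|_H^2:=\|u\|_2^2+[u]^2$. Recall that on $H$ the quantity $[u]^2$ is a constant multiple of $\int|\xi|^\alpha|\hat u(\xi)|^2d\xi$. As $\alpha\in(1,2)$, Fourier inversion and the Cauchy--Schwarz inequality show that every $u\in H$ is continuous, with
\begin{equation}\label{sob}
\|u\|_\infty\preceq\|u\|_H,\qquad|u(y)-u(0)|\preceq|y|^{(\alpha-1)/2}[u].
\end{equation}
The bilinear form associated with \eqref{lim} is
\[
\hat\cE[u,v]:=\frac12\iint_{\R^2}(u(y')-u(y))(v(y')-v(y))J(y,y')\,dy\,dy',\qquad\hat\cE[u]:=\hat\cE[u,u].
\]
(In \cite{bkm} the reflection term is written with $-y'$ in place of $y'$.) By \eqref{J} we have $\frac12p_+(0)[u]^2\le\hat\cE[u]\le[u]^2$. Let $\cH_o$ be the completion of $C_c^\infty(\R_*)$ in the norm $\hat\cE^{1/2}$. By \eqref{sob}, a Cauchy sequence converges locally uniformly, and by Fatou's lemma it converges to the same limit in $[\,\cdot\,]$. Thus $\cH_o$ is a space of continuous functions $u$ with $u(0)=0$ and $[u]<+\infty$.

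\begin{df}[{\cite[Definition 2.2]{bkm}}]\label{dweak}
A weak solution of \eqref{lim} is a bounded function $\bar W$ on $[0,+\infty)\times\R$ with the following two properties:
\begin{itemize}
\item[i)] $\bar W-T_o\in L^2_{\rm loc}([0,+\infty);\cH_o)$, and $\bar W-T\in C([0,+\infty);L^2(\R))$ for some constant $T$;
\item[ii)] whenever $F\in C_c^\infty([0,+\infty)\times\R_*)$ and $t\ge0$,
\begin{multline*}
\int_\R F(t)(\bar W(t)-T_o)\,dy-\int_\R F(0)(\bar W_0-T_o)\,dy\\
=\int_0^t\Big\{\int_\R\partial_sF(s)(\bar W(s)-T_o)\,dy-\bar\gamma\,\hat\cE[F(s),\bar W(s)-T_o]\Big\}\,ds.
\end{multline*}
\end{itemize}
\end{df}

\subsection{Statement of the main result}

\begin{thm}\label{main}
Under the standing assumptions, let $W_0\in\mathcal C_{T_o}$ satisfy $\bar W_0-T_\infty\in L^2(\R)$ for some $T_\infty\in\R$, and let $W_\la$ solve \eqref{kin}--\eqref{ic}. Then problem \eqref{lim} with
\begin{equation}\label{gammabar}
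\bar\gamma:=\frac{\gamma R_2^*S_*^\alpha\,\Gamma(1+\alpha)}{\cR\beta_3}
\end{equation}
has exactly one weak solution $\bar W$. For every $t>0$ and $F\in L^1(\R\times\T)$,
\begin{equation}\label{conv}
\lim_{\la\to+\infty}\int_{\R\times\T}W_\la(t,y,k)F(y,k)\,dy\,dk=\int_{\R\times\T}\bar W(t,y)F(y,k)\,dy\,dk.
\end{equation}
\end{thm}

The further hypothesis $\bar W_0-T_o\in\cH_o$ of \cite[Theorem 2.3]{bkm} is not required.

\begin{remark}
Only the product $\bar\gamma q_\alpha$ matters in \eqref{lim}. Our value agrees with the computations of \cite{bkm}. It is the product of the rate $\gamma/\cR$ of the time change in Section 3.2 there and of the limiting jump density $R_2^*S_*^{1+\alpha}\Gamma(1+\alpha)|z|^{-1-\alpha}/S'_*$ in Section 5.1 there, where $S_*':=\lim_{k\to0}|k|^{1+\beta_3}|S'(k)|=\beta_3S_*$. In the statement of the theorem in the arXiv version of \cite{bkm}, the factor $1/\cR$ is missing and the kernel carries an extra constant $c_\alpha$. Formula \eqref{gammabar} corrects this normalisation.
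\end{remark}

\section{Analytic representation of solutions}\label{s3}

Subtracting $T_o$ from $W_\la$, $\bar W$ and $T_\infty$, we assume from now on that $T_o=0$. We set
\[
\eps:=\la^{-1/\alpha},\qquad\theta:=\gamma/\cR,\qquad M:=\|W_0\|_\infty,\qquad
\rho_\la(t,y):=\int_\T W_\la(t,y,k)R_2(k)\,dk,
\]
so that $LW_\la=R_1(\rho_\la-W_\la)$. The arrow $\wto$ denotes weak-$*$ convergence in $L^\infty(\R)$ or $L^\infty(\R\times\T)$, as $\la\to+\infty$. It is unaffected if $dk$ is replaced by the equivalent measure $\pi$. For a bounded family, it suffices to check it on test functions that span a dense subspace of $L^1$.

\subsection{Maximum principle and local equilibrium}
Let $\phi\in C_c^\infty(\R_*)$ and $k\in\T_*$. Shifting the integration variable along the characteristics and differentiating, we obtain
\begin{equation}\label{weak}
\frac1\la\frac d{dt}\int_\R\phi W_\la\,dy=\eps\bar\omega'(k)\int_\R\phi'W_\la\,dy+\gamma\int_\R\phi\,LW_\la\,dy.
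\end{equation}

\begin{lemma}\label{basic}
We have $|W_\la|\le M$. Moreover, $W_\la(t)-\int_\T W_\la(t)\,d\pi\wto0$ for each $t>0$.
\end{lemma}

\begin{proof}
Let $c:=\la\gamma\sup R_1$ and $m(t):=\sup|W_\la(t)|$. Along a characteristic, the derivative of $e^{ct}W_\la$ is $e^{ct}[(c-\la\gamma R_1)W_\la+\la\gamma R_1\rho_\la]$, which has modulus at most $ce^{ct}m(t)$. Follow a characteristic backwards in time. If it meets the interface, then by \eqref{ic} the value there is at most, in modulus, one of the two incoming values. Continue along the corresponding characteristic, which does not meet the interface again. This gives $e^{ct}m(t)\le M+c\int_0^te^{cs}m(s)\,ds$, and $m\le M$ by Gronwall's inequality.

The operator $L$ is bounded and symmetric on $L^2(\pi)$, with
\[
\langle Lg,g\rangle_\pi=-\frac1{2\cR}\iint_{\T^2}(g(k)-g(k'))^2R_2(k)R_2(k')\,dk\,dk'.
\]
So $L\le0$, and its null space consists of the constants. Let $g\in L^2(\pi)$ have mean zero. By the spectral theorem, $e^{\tau\gamma L}g\to0$ as $\tau\to+\infty$. Apply Duhamel's formula to \eqref{weak} on the interval $[t-\tau/\la,t]$, where $\la>\tau/t$. Since $|W_\la|\le M$, we get
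\[
\Big|\Big\langle\int_\R\phi W_\la(t)\,dy,\ g\Big\rangle_\pi\Big|
\le M\|\phi\|_1\|e^{\tau\gamma L}g\|_{L^2(\pi)}+\tau\eps M\|\bar\omega'\|_\infty\|\phi'\|_1\|g\|_{L^2(\pi)}.
\]
Letting $\la\to+\infty$ and then $\tau\to+\infty$ proves the second claim.
\end{proof}

\subsection{The equation for the time integral}
Fix a pair of frequencies $\pm k\in\T_*$, and let $f(\cdot,\pm k)$ be bounded and continuous on $\R_*$. The ordinary differential equation
\begin{equation}\label{ode}
u+\eps S\,\partial_yu=f\quad\text{on }\R_*\times\{k,-k\}
\end{equation}
has exactly one bounded solution that obeys \eqref{ic}. Indeed, boundedness determines $u$ on the two incoming half-lines, and then \eqref{ic} supplies the initial values on the two outgoing ones. Writing $y':=y-\eps S(k)\tau$, the solution is
\begin{equation}\label{Q}
\begin{split}
Q_\la f(y,k):=\int_0^{+\infty}e^{-\tau}\Big\{&\mathbf 1_{yy'>0}\,f(y',k)\\
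&+\mathbf 1_{yy'<0}\big[p_+(k)f(y',k)+p_-(k)f(-y',-k)\big]\Big\}\,d\tau.
\end{split}
\end{equation}
This formula makes sense for any bounded Borel $f$, and $|Q_\la f|\le\sup|f|$. For a bounded function $u$ of $y$ alone we put
\[
\cL_\la u(y):=\la\theta\Big(\int_\T Q_\la u(y,k)R_2(k)\,dk-u(y)\Big).
\]
The two averages mentioned in the Introduction are
\[
V_\la(t):=\int_\T Q_\la W_\la(t)\,d\pi,\qquad N_\la(t):=\int_0^t\rho_\la(s)\,ds.
\]
By Lemma \ref{basic}, $|V_\la(t)|\le M$ and $|N_\la(t)-N_\la(s)|\le M|t-s|$.

\begin{prop}\label{ident}
For every $t\ge0$ we have $V_\la(t)-\int_\T W_\la(t)\,d\pi\wto0$ and
\begin{equation}\label{key}
V_\la(t)-V_\la(0)=\cL_\la N_\la(t).
\end{equation}
\end{prop}

\begin{proof}
Let $f:=W_\la(t)$ and $\phi\in C_c^\infty(\R_*)$. By \eqref{ode} and an integration by parts,
\[
\Big|\int_\R\phi\,(Q_\la f-f)\,dy\Big|\le M\min\big\{2\|\phi\|_1,\ \eps|S(k)|\,\|\phi'\|_1\big\}.
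\]
The first claim follows by dominated convergence in $k$.

The function $U:=\int_0^tW_\la(s)\,ds$ is bounded and obeys \eqref{ic}. Integrating \eqref{weak} in time and dividing by $\gamma R_1$, we find
\[
U+\eps S\,\partial_yU=N_\la(t)-\frac{W_\la(t)-W_0}{\la\gamma R_1}\quad\text{on }\R_*\times\T_*.
\]
For each $k$ this holds in the sense of distributions, and hence classically, because $U$ and the right-hand side are continuous in $y$. So $U$ is obtained by applying $Q_\la$ to the right-hand side. As $R_1$ is even, this means that
\[
Q_\la W_\la(t)-Q_\la W_0=\la\gamma R_1\big(Q_\la N_\la(t)-U\big).
\]
Now integrate against $\pi$, and use $\gamma R_1\,d\pi=\theta R_2\,dk$ and $\int_\T UR_2\,dk=N_\la(t)$.
\end{proof}

\subsection{The limit of $\cL_\la$ and mild solutions}
Fix a smooth $\chi\colon\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\chi_n(y):=\chi(y/n)$ for $n\ge1$. By scaling and by the triangle inequality,
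\begin{equation}\label{cut}
[\chi_n]^2=n^{1-\alpha}[\chi]^2\xrightarrow[n\to+\infty]{}0,\qquad[\chi_nu]\le[u]+\|u\|_\infty[\chi_n].
\end{equation}
In view of \eqref{sob}, multiplication by $\chi_n$ is therefore continuous on $H$. Define
\[
H_0:=\{u\in H\colon u(0)=0\},\qquad
\cD:=\{u\in L^\infty(\R)\colon\chi_nu\in H_0\text{ for all }n\}.
\]
If $u\in\cD$, and $v\in H$ is supported in $[-n,n]$, then
\begin{equation}\label{loc}
\iint_{\R^2}|u(y')-u(y)|\,|v(y')-v(y)|\,q_\alpha(y-y')\,dy\,dy'\le C(u,n)\,[v],
\end{equation}
so that $\hat\cE[u,v]$ is well defined. This follows from the Cauchy--Schwarz inequality, since $(u(y')-u(y))^2q_\alpha(y-y')$ is integrable over the strip $|y|\le n$. Indeed, $u=\chi_{2n}u$ on $[-2n,2n]$, and for $|y'|>2n$ it is enough that $u$ is bounded.

The next result is proved in Section \ref{s5}.

\begin{thm}\label{closed}
{\rm(a)} For each $\phi\in C_c^\infty(\R_*)$ there is a constant $C_\phi$ such that $|\int_\R\phi\,\cL_\la u\,dy|\le C_\phi\|u\|_\infty$ for all $\la>0$ and $u\in L^\infty(\R)$.

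{\rm(b)} If $u_\la\wto u$ and $\cL_\la u_\la\wto f$ along a sequence $\la\to+\infty$, then $u\in\cD$ and
\[
\int_\R\phi f\,dy=-\bar\gamma\,\hat\cE[u,\phi],\qquad\phi\in C_c^\infty(\R_*).
\]
\end{thm}

Identity \eqref{key} thus leads to the following integrated form of \eqref{lim}.

\begin{df}\label{dmild}
Let $w\colon[0,+\infty)\to L^2_{\rm loc}(\R)$ be such that each $\chi_nw$ is weakly continuous in $L^2(\R)$, and put $N(t):=\int_0^tw(s)\,ds$. We call $w$ a mild solution of \eqref{lim} if $N(t)\in\cD$ for all $t$, the norm $\|N(t)\|_\infty$ is locally bounded in $t$, and
\begin{equation}\label{mild}
\int_\R\phi\,(w(t)-\bar W_0)\,dy=-\bar\gamma\,\hat\cE[N(t),\phi],\qquad t\ge0,\quad\phi\in C_c^\infty(\R_*).
\end{equation}
\end{df}

\begin{prop}\label{wp}
Let $\bar W_0-T_\infty\in L^2(\R)$. There exists a function with properties {\rm i)} and {\rm ii)} of Definition \ref{dweak}. Every such function is a mild solution, and the mild solution is unique.
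\end{prop}

The proof is in Appendix \ref{sA}.

\section{Proof of Theorem \ref{main}}\label{s4}

By \eqref{key} and Theorem \ref{closed}(a), for $\phi\in C_c^\infty(\R_*)$ we have
\[
\Big|\int_\R\phi\,(V_\la(t)-V_\la(s))\,dy\Big|\le C_\phi M|t-s|.
\]
The maps $t\mapsto V_\la(t)$ are therefore equicontinuous with values in the ball of radius $M$ in $L^\infty(\R)$, which is compact and metrisable in the weak-$*$ topology. By the Arzel\`a--Ascoli theorem, every sequence $\la\to+\infty$ has a subsequence along which $V_\la(t)\wto w(t)$ for all $t\ge0$. The limit $w$ is weak-$*$ continuous and $|w|\le M$.

Proposition \ref{ident} and Lemma \ref{basic} show that $w(0)=\bar W_0$, and that $W_\la(t)\wto w(t)$ for every $t>0$. Hence $\rho_\la(t)\wto w(t)$ for $t>0$. By dominated convergence and \eqref{key},
\[
N_\la(t)\wto\int_0^tw(s)\,ds,\qquad\cL_\la N_\la(t)\wto w(t)-\bar W_0.
\]
Theorem \ref{closed}(b) now says that $w$ is a mild solution. By Proposition \ref{wp}, it is the only function with properties i) and ii) of Definition \ref{dweak}. Being bounded, it is the unique weak solution $\bar W$. In particular the limit does not depend on the subsequence, and \eqref{conv} follows. \qed

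\section{Proof of Theorem \ref{closed}}\label{s5}

\subsection{The kernel of $\cL_\la$}
For $\iota\in\{+,-,0\}$ and $z\ne0$ let
\[
j_\la^\iota(z):=\la\theta\int_0^{1/2}p_\iota(k)\,\frac{e^{-|z|/(\eps S(k))}}{\eps S(k)}\,R_2(k)\,dk,
\qquad j_\la:=j_\la^++j_\la^-+j_\la^0.
\]
Then $\int_\R j_\la\,dz=\la\theta$. Taking $y'$ as the variable of integration in \eqref{Q}, we get
\begin{equation}\label{L1}
\begin{split}
\cL_\la u(y)={}&\frac12\int_\R[u(y+z)+u(y-z)-2u(y)]\,j_\la(z)\,dz\\
&+\int_{yy'<0}\big[(j_\la^+-j_\la)(y-y')\,u(y')+j_\la^-(y-y')\,u(-y')\big]\,dy'.
\end{split}
\end{equation}
Equivalently, $\cL_\la u(y)=\int_\R J_\la(y,y')[u(y')-u(y)]\,dy'-\kappa_\la(y)u(y)$, where
\[
J_\la(y,y'):=
\begin{cases}
j_\la(y-y')+j_\la^-(y+y'),&yy'>0,\\
j_\la^+(y-y'),&yy'<0,
\end{cases}
\qquad\kappa_\la(y):=\int_{|y|}^{+\infty}j_\la^0(z)\,dz.
\]
The kernel $J_\la$ is symmetric, and $\int_\R J_\la(y,y')\,dy'+\kappa_\la(y)=\la\theta$. Set
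\[
\cE_\la[u,v]:=\frac12\iint_{\R^2}(u(y')-u(y))(v(y')-v(y))J_\la(y,y')\,dy\,dy'+\int_\R\kappa_\la uv\,dy
\]
and $\cE_\la[u]:=\cE_\la[u,u]$. For $u\in L^\infty(\R)$ and $v\in L^1(\R)\cap L^\infty(\R)$, Fubini's theorem gives
\begin{equation}\label{sym}
\int_\R v\,\cL_\la u\,dy=-\cE_\la[u,v]=\int_\R u\,\cL_\la v\,dy.
\end{equation}

\begin{lemma}\label{ker}
We have $j_\la^\iota\preceq q_\alpha$, and $j_\la^\iota\to\bar\gamma p_\iota(0)q_\alpha$ pointwise as $\la\to+\infty$. Furthermore,
\begin{equation}\label{lower}
J_\la(y,y')\succeq(\eps+|y-y'|)^{-1-\alpha},\qquad\text{and}\qquad
\kappa_\la(y)\succeq\eps^{-\alpha}\quad\text{for }|y|\le\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(s):=se^{-s}$, so that $h(s)\le e^{-s/2}$. For $z>0$ the substitution $k=z^{-1/\beta_3}x$ yields
\[
z^{1+\alpha}j_1^\iota(z)=\theta\int_0^{z^{1/\beta_3}/2}p_\iota(k)\,h\Big(\frac{x^{\beta_3}}{k^{\beta_3}S(k)}\Big)\frac{R_2(k)}{k^{\beta_2}}\,x^{\beta_2}\,dx.
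\]
The integrand is at most $Cx^{\beta_2}\exp(-cx^{\beta_3})$, with $c,C>0$ independent of $z$. So the expression is bounded, and by \eqref{AS} its limit as $z\to+\infty$ is
\[
\theta p_\iota(0)R_2^*\int_0^{+\infty}h(x^{\beta_3}/S_*)\,x^{\beta_2}\,dx=\bar\gamma p_\iota(0).
\]
Since $j_\la^\iota(z)=\eps^{-1-\alpha}j_1^\iota(z/\eps)$, the first two claims follow.

The function $j_1^+$ is positive and decreasing in $|z|$. As $p_+(0)>0$, the limit just found gives $j_1^+(z)\succeq(1+|z|)^{-1-\alpha}$. This proves the first bound in \eqref{lower}, because $J_\la(y,y')\ge j_\la^+(y-y')$. Finally, for $|y|\le\eps$,
\[
\kappa_\la(y)\ge\kappa_\la(\eps)=\eps^{-\alpha}\,\theta\int_0^{1/2}p_0(k)e^{-1/S(k)}R_2(k)\,dk,
\]
and the integral is positive because $p_0\not\equiv0$.
\end{proof}

\subsection{Averaging over a mean free path}
The boundary condition comes from the following estimate.

\begin{lemma}\label{avg}
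For $u\in L^2(\R)$ let $A_\eps u(y):=\eps^{-1}\int_0^\eps u(y+z)\,dz$. Then
\[
[A_\eps u]^2+\eps^{-\alpha}\|A_\eps u-u\|_2^2+\eps^{1-\alpha}|A_\eps u(0)|^2\preceq\cE_\la[u].
\]
\end{lemma}

\begin{proof}
Write $v:=A_\eps u$, $E:=\cE_\la[u]$ and $D(z):=\|u(\cdot+z)-u\|_2$. By \eqref{lower},
\[
\int_{|z|>\eps}D^2q_\alpha\,dz\preceq E,\qquad
\frac1\eps\int_0^\eps D^2\,dz\preceq\eps^\alpha E,\qquad
\frac1\eps\int_0^\eps u^2\,dy\preceq\eps^{\alpha-1}E.
\]
By Jensen's inequality, the last two averages dominate $\|v-u\|_2^2$ and $v(0)^2$, respectively.

It remains to bound $[v]$. Averaging the inequality $D(\eps)\le D(z)+D(\eps-z)$ over $z\in(0,\eps)$, we get $D(\eps)^2\preceq\eps^\alpha E$. The norm $\|v(\cdot+z)-v\|_2$ is at most $D(z)$. It is also at most $|z|\,\|v'\|_2=|z|D(\eps)/\eps$. Hence
\[
[v]^2\le\int_{|z|>\eps}D^2q_\alpha\,dz+\frac{D(\eps)^2}{\eps^2}\int_{|z|\le\eps}|z|^{1-\alpha}\,dz\preceq E.\qedhere
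\]
\end{proof}

\subsection{The end of the proof of Theorem \ref{closed}}
(a) Take $u=\phi\in C_c^\infty(\R_*)$ in \eqref{L1}. By Lemma \ref{ker}, the kernels there converge pointwise and are bounded by $Cq_\alpha$. Moreover, with $C'$ depending on $\phi$,
\begin{gather*}
\iint_{\R^2}|\phi(y+z)+\phi(y-z)-2\phi(y)|\,q_\alpha(z)\,dy\,dz\le C'\int_\R\min\{1,z^2\}\,q_\alpha(z)\,dz<+\infty,\\
\iint_{yy'<0}|\phi(\pm y')|\,q_\alpha(y-y')\,dy\,dy'=\frac1\alpha\int_\R\frac{|\phi(y')|}{|y'|^\alpha}\,dy'<+\infty.
\end{gather*}
So $\cL_\la\phi$ is bounded in $L^1(\R)$, and by dominated convergence it converges in $L^1(\R)$ as $\la\to+\infty$. Part (a) follows from \eqref{sym}.

(b) We use the algebraic identity
\begin{equation}\label{alg}
(ab-a'b')^2=(b-b')(a^2b-a'^2b')+bb'(a-a')^2,
\end{equation}
where $a,a'$ are the values of $\chi_n$ at $y,y'$, and $b,b'$ are those of $u_\la$. Since $J_\la(y,y')\preceq q_\alpha(y-y')$, it gives, together with \eqref{sym},
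\[
\cE_\la[\chi_nu_\la]\le-\int_\R\chi_n^2u_\la\,\cL_\la u_\la\,dy+C\|u_\la\|_\infty^2[\chi_n]^2.
\]
Weak-$*$ convergent sequences are bounded, so for fixed $n$ the right-hand side is bounded in $\la$. Also, $\chi_nu_\la\to\chi_nu$ weakly in $L^2(\R)$. By Lemma \ref{avg}, the functions $v_\la:=A_\eps(\chi_nu_\la)$ have the same weak limit, are bounded in $H$, and satisfy $v_\la(0)\to0$. Thus $v_\la\to\chi_nu$ weakly in $H$. Evaluation at $0$ is continuous on $H$ by \eqref{sob}, so $\chi_nu\in H_0$. This proves that $u\in\cD$.

Finally, let $\phi\in C_c^\infty(\R_*)$. By \eqref{sym} and the convergence of $\cL_\la\phi$ in $L^1(\R)$,
\[
\int_\R\phi f\,dy=\lim_\la\int_\R u_\la\,\cL_\la\phi\,dy=\lim_\la\int_\R u\,\cL_\la\phi\,dy=-\lim_\la\cE_\la[u,\phi].
\]
By Lemma \ref{ker} and $p_0(0)=0$, we have $J_\la\to\bar\gamma J$ and $\kappa_\la\to0$ almost everywhere, with $J_\la(y,y')\preceq q_\alpha(y-y')$ and $\kappa_\la(y)\preceq|y|^{-\alpha}$. In view of \eqref{loc}, dominated convergence gives $\cE_\la[u,\phi]\to\bar\gamma\,\hat\cE[u,\phi]$. \qed

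\appendix

\section{Proof of Proposition \ref{wp}}\label{sA}

We first recall why $C_c^\infty(\R_*)$ is dense in $H_0$. A continuous functional on $H$ that vanishes on $C_c^\infty(\R_*)$ is a distribution in $H^{-\alpha/2}(\R)$ supported at the origin. Its Fourier transform is then a polynomial $P$ with $\int_\R|P(\xi)|^2(1+|\xi|)^{-\alpha}d\xi<+\infty$. As $\alpha<2$, the polynomial is constant. The functional is therefore a multiple of $\delta_0$ and vanishes on $H_0$. Density follows from the Hahn--Banach theorem. In particular, $H_0$ embeds continuously in $\cH_o$.

\subsection{Existence}
We use the following case of the theorem of J.-L.~Lions, see \cite[Theorem 10.9]{brezis} and \cite[Chapter 3]{lm}. Let $X$ be a separable Hilbert space, densely and continuously embedded in $L^2(\R)$. Let $B$ be a bounded bilinear form on $X$ with $B(v,v)+\|v\|_2^2\ge c\|v\|_X^2$ for some $c>0$. Then, for any $\ell\in X'$ and $u_0\in L^2(\R)$, there exists
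\[
u\in L^2_{\rm loc}([0,+\infty);X)\cap C([0,+\infty);L^2(\R))
\]
such that $u(0)=u_0$ and $\partial_tu+B(u,\cdot)=\ell$ in $L^2_{\rm loc}([0,+\infty);X')$.

Put $g:=T_\infty(1-\chi)$. By \eqref{cut}, $g$ is the limit in $[\,\cdot\,]$ of the functions $T_\infty(\chi_n-\chi)\in C_c^\infty(\R_*)$, so $g\in\cH_o$. Apply the theorem with
\[
X=H_0,\qquad B=\bar\gamma\,\hat\cE,\qquad\ell=-\bar\gamma\,\hat\cE[g,\cdot],\qquad u_0=\bar W_0-g.
\]
Then $g+u$ has property i). Testing the equation for $u$ with $F(s)$ and integrating by parts in time gives property ii).

\subsection{Weak solutions are mild}
Let $w$ have properties i) and ii), and let $N(t):=\int_0^tw(s)\,ds$. By i), each $\chi_nw$ is continuous in $L^2(\R)$. Also by i), $N(t)$ is bounded in $\cH_o$ and $N(t)-tT$ is bounded in $L^2(\R)$, for $t$ in any bounded interval. For such $t$, the function $N(t)-tT$ is therefore bounded in $H$, and so in $L^\infty(\R)$. Since $N(t,0)=0$, the second formula in \eqref{cut} shows that $N(t)\in\cD$. To obtain \eqref{mild}, choose $F$ in ii) with $F(s,y)=\phi(y)$ for $s\le t$.

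\subsection{Uniqueness}
The difference $w$ of two mild solutions is a mild solution with zero initial datum. Let $N$ be its time integral. Fix $s\ge0$ and $n\ge1$, and take $\phi_m\in C_c^\infty(\R_*)$ converging to $\chi_nN(s)$ in $H$. Insert $\chi_n\phi_m$ in \eqref{mild} and let $m\to+\infty$, which is allowed by \eqref{cut} and \eqref{loc}. Using \eqref{alg} and $\hat\cE[\chi_nN(s)]\ge0$, we get
\[
\int_\R\chi_n^2N(s)w(s)\,dy=-\bar\gamma\,\hat\cE[N(s),\chi_n^2N(s)]\le\bar\gamma\,\|N(s)\|_\infty^2[\chi_n]^2.
\]
The left-hand side is the derivative of the locally Lipschitz function $s\mapsto\frac12\|\chi_nN(s)\|_2^2$. Hence
\[
\|\chi_nN(t)\|_2^2\le2\bar\gamma\,t\,[\chi_n]^2\sup_{s\le t}\|N(s)\|_\infty^2.
\]
By \eqref{cut}, the right-hand side tends to $0$ as $n\to+\infty$. Thus $N\equiv0$, and $w\equiv0$ by \eqref{mild}. \qed

\end{document}
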